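\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Completeness of the transformation from the nonautonomous to standard NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all closed-form solutions of the nonautonomous nonlinear Schr\"odinger (NLS) equation with arbitrary analytic time-dependent dispersion, nonlinearity, loss and harmonic trap. No integrability condition and no ansatz is assumed. Closed form means that the density is built from arbitrary functions meromorphic in $x$ by algebraic operations, quadratures, exponentials, elliptic functions and Riccati equations. Every such solution either comes from the standard NLS equation by the known transformation, or is a linear function of $x$ times a quadratic phase. For any complex polynomial potential, we show that failure of the Painlev\'e condition forces a closed-form density to be a rational function without residues. Consequently, a single localized closed-form solution implies that the equation is integrable. Bright and dark solitons are discussed as applications.
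\end{abstract}

\section{Introduction}

The standard nonlinear Schr\"odinger (NLS) equation
\begin{equation}
iQ_T+Q_{XX}+2\sigma|Q|^2Q=0,\qquad \sigma=\pm1, \label{std}
\end{equation}
describes matter waves in Bose--Einstein condensates and light pulses in fibers. Its solitons, breathers, rogue waves and periodic waves are known explicitly. In experiments the dispersion and the nonlinearity can be modulated, and traps and losses are present. One is then led to the nonautonomous equation
\begin{equation}
iu_t+f(t)u_{xx}+g(t)|u|^2u+[U(x,t)+i\Gamma(x,t)]u=0. \label{non}
\end{equation}
Throughout, $f$ and $g$ are real, analytic and nonvanishing on an open interval $I$. The functions $U=\sum_l U_l(t)x^l$ and $\Gamma$ are real polynomials in $x$ with coefficients analytic on $I$.

For $U=V(t)x^2$ and $\Gamma=0$, Zhao, He and Luo \cite{ZHL} showed that, under the condition given by the Painlev\'e test, an explicit transformation carries the solutions of Eq.~(\ref{std}) to solutions of Eq.~(\ref{non}). The same condition arises from a Lax pair \cite{SHB}, and transformations of this kind go back at least to Refs.~\cite{Clarkson,GW}. Later work extended them to more general coefficients \cite{He,Kundu,BS,Suslov} and found necessary and sufficient conditions for the Painlev\'e test and for point equivalence to Eq.~(\ref{std}) \cite{OG}.

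These results give no solutions when the condition fails, as it does for a generic management. Nor do they exclude any. The Painlev\'e test concerns the general solution, and many equations that fail it, such as the Kuramoto--Sivashinsky equation, still have explicit solitary waves.

Here we remove the integrability hypothesis. For a harmonic trap and uniform loss we list all closed-form solutions, for every management. For arbitrary polynomial $U$ and $\Gamma$ we prove that every localized closed-form solution comes from Eq.~(\ref{std}). To our knowledge, no such classification has been given before for Eq.~(\ref{non}).

\section{The singularity analysis and Classification}

Define two polynomials in $x$,
\begin{equation}
\gamma=\frac1f\Big(\Gamma+\frac12\frac{d}{dt}\ln\Big|\frac fg\Big|\Big),\qquad
\Delta=\frac{U_{xx}-\gamma_t}{f}-2\gamma^2 .
\end{equation}
The Painlev\'e condition \cite{Clarkson,OG} is
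\begin{equation}
\gamma_x\equiv0,\qquad \Delta\equiv0. \label{cond}
\end{equation}
For $U=Vx^2$ and $\Gamma=0$ it is the condition of Ref.~\cite{ZHL}. Put $u=\sqrt{2|f/g|}\,\psi$, $s=\int f\,dt$, $P=U/f$ and $\sigma=\mathrm{sign}(fg)$. Equation~(\ref{non}) becomes
\begin{equation}
i\psi_s+\psi_{xx}+2\sigma|\psi|^2\psi+(P+i\gamma)\psi=0, \label{normal}
\end{equation}
and $\Delta=P_{xx}-\gamma_s-2\gamma^2$. When (\ref{cond}) holds, direct substitution shows that the invertible transformation
\begin{gather}
u=\sqrt{2|f/g|}\;\lambda\,Q(\lambda x+\mu,T)\,e^{i(\gamma x^2/2+\beta x+\kappa)}, \label{trans}\\
\lambda_t=-2f\gamma\lambda,\quad \beta_t=U_1-2f\gamma\beta,\quad \mu_t=-2f\beta\lambda,\quad
\kappa_t=U_0-f\beta^2,\quad T_t=f\lambda^2, \nonumber
\end{gather}
with $\lambda>0$, reduces Eq.~(\ref{non}) to Eq.~(\ref{std}). This is the known transformation.

To ask whether it misses any exact solution, we need a definition. Let $\mathcal B=D_x\times D$ be a bidisc in $\mathbb C^2$, and let $\mathcal M$ be the field of \emph{all} meromorphic functions on $\mathbb C\times D$. Consider a chain $\mathcal M=F_0\subset\dots\subset F_m$ of fields of meromorphic functions on $\mathcal B$, where $F_{l+1}$ is generated over $F_l$ by a function $y$ and its derivatives, and one of the following holds:
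\begin{enumerate}
\item[(a)] $y$ is algebraic over $F_l$;
\item[(b)] $y_x\in F_l$;
\item[(c)] $y=e^h$ with $h\in F_l$;
\item[(d)] $y=\wp(h)$ with $h\in F_l$, for some Weierstrass function $\wp$;
\item[(e)] $y_x$ and $y_t$ are polynomials in $y$ of degree at most two over $F_l$.
\end{enumerate}
The elements of $F_m$ are said to have \emph{closed form}. This property survives when $\mathcal B$ is replaced by any bidisc inside it. A real-analytic solution $u$ is a \emph{closed-form solution} if $|u|^2$, continued to a small bidisc around one point of its domain, has closed form. Nothing is required of its phase.

The class is large. The field $\mathcal M$ carries no growth restriction. It contains arbitrary analytic functions of $t$, elliptic and theta functions of $x$ with time-dependent moduli, and the Painlev\'e transcendents I, II and IV of entire arguments. Steps (a)--(e) add arbitrary powers, logarithms and integrals. They also add $\varphi(h)$ for any solution $\varphi$ of a second-order linear equation with rational coefficients, since $\varphi'/\varphi$ solves a Riccati equation. This covers the Airy, Bessel, hypergeometric and Heun functions.

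\begin{theorem}
Suppose that (\ref{cond}) fails. Let $u\not\equiv0$ be a closed-form solution of Eq.~(\ref{non}) on $I_x\times I$, where $I_x$ is any open interval.

\noindent 1. For all $t$ outside a discrete subset of $I$,
\begin{equation}
|u|^2=p(x,t)-\frac{2f}{g}\sum_{l}\frac1{(x-\xi_l(t))^2}, \label{density}
\end{equation}
where $p$ is a polynomial in $x$ and the finitely many $\xi_l$ are distinct common roots of $\gamma_x$ and $\Delta$.

\noindent 2. If $\deg_xU\le2$ and $\Gamma=\Gamma(t)$, then
\begin{equation}
u=[A(t)x+B(t)]\,e^{i[a(t)x^2+b(t)x]}, \label{family}
\end{equation}
where $A,B$ are complex, $a,b$ are real and, with $\omega=g|B|^2-fb^2+U_0$,
\begin{equation}
\begin{aligned}
a_t&=g|A|^2-4fa^2+U_2, & A_t&=(i\omega-6fa-\Gamma)A,\\
b_t&=2g\,\mathrm{Re}(A\bar B)-4fab+U_1,\quad & B_t&=(i\omega-2fa-\Gamma)B-2fbA .
\end{aligned}\label{ode}
\end{equation}
Conversely, every solution of (\ref{ode}) gives a closed-form solution.
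\end{theorem}

Thus, for a harmonic trap and uniform loss, Eqs.~(\ref{trans}) and (\ref{family}) together contain all closed-form solutions for all managements. The proof has three ingredients: a local analysis of the singularities, a growth estimate, and a descent along the chain of fields.

\paragraph{Equations for the density.}
We work with Eq.~(\ref{normal}) and write $t$ for $s$ in the proofs. The change of time and amplitude preserves closed form. Let $\phi=-\sigma\bar\psi$, and introduce the usual hydrodynamic quantities
\[
w=\psi\phi,\qquad j=-i(\psi_x\phi-\psi\phi_x),\qquad \Pi=4\psi_x\phi_x-w_{xx}+2w^2 .
\]
They are real for real $x,t$. The mass and momentum balances of Eq.~(\ref{normal}), and the identity $w_x^2+j^2=4w\psi_x\phi_x$, give
\begin{align}
j_x&=-w_t-2\gamma w, \label{h1}\\
\Pi_x&=-j_t-2\gamma j+2P_xw, \label{h2}\\
2w^3&=w\Pi-j^2+ww_{xx}-w_x^2. \label{h3}
\end{align}
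These equations persist under analytic continuation.

\paragraph{Local analysis.}
Let $k$ be a field of characteristic zero containing the coefficients of $P$ and $\gamma$, with a derivation, denoted by a dot, that extends $d/dt$. Let $\xi\in k$. On formal Puiseux series in $z=x-\xi$ over $k$, set $\partial_x=\partial_z$ and $\partial_t=\partial_\tau-\dot\xi\partial_z$, where $\partial_\tau$ differentiates the coefficients.

\begin{lemma}\label{local}
Let Puiseux series $w\neq0$, $j$, $\Pi$ satisfy (\ref{h1})--(\ref{h3}). Then all their exponents are integers. Either none of them contains a negative power, or
\[
w=z^{-2}+O(1),\qquad j,\Pi=O(z^{-2}),\qquad \gamma_x=\Delta=0\ \text{ at }x=\xi .
\]
\end{lemma}

\begin{proof}
Put $J=j-\dot\xi w$ and $R=\Pi-2\dot\xi j+\dot\xi^2w$. The system becomes
\begin{gather}
J_z=-w_\tau-2\gamma w,\qquad R_z=-J_\tau-2\gamma J+(2P_x-\ddot\xi)w, \label{m1}\\
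wR-J^2+ww_{zz}-w_z^2-2w^3=0. \label{m2}
\end{gather}
Let $c_0z^n$ be the leading term of $w$, and let $J_0,R_0$ be the constant terms of $J,R$. By (\ref{m1}), all exponents of $J$ and $R$ are at least $\nu=\min(0,n+1)$. Also
\[
ww_{zz}-w_z^2=-nc_0^2z^{2n-2}+\cdots .
\]
If $n<0$, only $2w^3$ can balance this term, so $n=-2$ and $c_0=1$. If $n>0$ and $J_0\ne0$, only this term can balance $J_0^2$, so $n=1$. If $n>0$ and $J_0=0$, then $J$ and $R-R_0$ are $O(z^{n+1})$. The term must then balance $R_0w$, so $n=2$ and $R_0=2c_0$. Hence $n\in\{-2,0,1,2\}$.

Suppose that $w$ has nonintegral exponents, and let $cz^\alpha$ be the lowest such term. By (\ref{m1}), the nonintegral exponents of $J$ and $R$ are at least $\alpha+1$. Consider the coefficient of $z^{n+\alpha-2}$ in (\ref{m2}). The expression $ww_{zz}-w_z^2$ contributes
\[
cc_0[\alpha(\alpha-1)+n(n-1)-2n\alpha].
\]
The term $-2w^3$ contributes only for $n=-2$, giving $-6c$. The term $wR$ contributes only for $n=2$, giving $2cc_0$. The term $J^2$ does not contribute, since $\alpha+1+\nu>n+\alpha-2$. The total is $cc_0$ times
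\[
\alpha(\alpha+3),\qquad \alpha(\alpha-1),\qquad \alpha(\alpha-3),\qquad(\alpha-1)(\alpha-4)
\]
for $n=-2,0,1,2$, respectively. This is nonzero, a contradiction. Thus $w$, and by (\ref{m1}) also $J$ and $R$, are Laurent series. For $n\ge0$ they have no negative powers.

Let $n=-2$, and let $c$ now be the coefficient of $z^{-1}$ in $w$. The coefficient of $z^{-5}$ in (\ref{m2}) is $-2c$, so $c=0$. The right sides of (\ref{m1}) are derivatives and so have no residue. The first of them gives $\gamma_x=0$ at $\xi$, and then $J=2\gamma(\xi,t)z^{-1}+O(1)$. The residue of the second is $2(P_{xx}-\gamma_t-2\gamma^2)=2\Delta$, evaluated at $\xi$.
\end{proof}

\paragraph{Growth.}
The only cubic term in (\ref{h3}) is $2w^3$. This excludes an essential singularity at $x=\infty$, even though $t$ ranges only over a small disc.

\begin{lemma}\label{growth}
Let a solution of (\ref{h1})--(\ref{h3}), and the coefficients of these equations, be holomorphic near $\{|x|\ge r_0,\ |t-t_0|\le2\rho\}$. Then $w$ and $j$ grow at most polynomially in $x$, uniformly for $|t-t_0|\le\rho/2$.
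\end{lemma}

\begin{proof}
Fix $r\ge r_0+1$. For $0\le\eta\le1$ put
\[
Z_\eta=\{r_0\le|x|\le r+\eta,\ |t-t_0|\le(1+\eta)\rho\},\qquad M(\eta)=1+\max_{Z_\eta}|w| .
\]
Choose an integer $N\geq1$ larger than the degrees of $\gamma$ and $P_x$. Below, $C$ denotes constants independent of $r$ and $\eta$.

Let $\eta<1$, $\epsilon=(1-\eta)/2$ and $M'=M(\eta+\epsilon)$. Estimate time derivatives by Cauchy's inequality, and integrate (\ref{h1}) and (\ref{h2}) along rays from $|x|=r_0$. This gives
\[
|j|\le Cr^N\epsilon^{-1}M'\ \text{ on }Z_{\eta+\epsilon/2},\qquad
|\Pi|\le Cr^{2N}\epsilon^{-2}M'\ \text{ on }Z_\eta .
\]
The maximum of $|w|$ on $Z_\eta$ is attained either where $|x|=r_0$, and then it is at most $C$, or where $|x|=r+\eta$. At points of the second kind, Cauchy's inequality gives $|w_x|\le M'/\epsilon$ and $|w_{xx}|\le2M'/\epsilon^2$. Using (\ref{h3}), we get in both cases
\[
M(\eta)^3\le Cr^{2N}\epsilon^{-2}M'^2 .
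\]
Let $S=\sup_\eta(1-\eta)^2M(\eta)$, which is finite. Since $M'\le S/\epsilon^2$, multiplying by $(1-\eta)^6$ and taking the supremum gives $S^3\le Cr^{2N}S^2$. Hence $M(0)\le S\le Cr^{2N}$. The bound for $j$ follows from (\ref{h1}).
\end{proof}

\paragraph{Descent.}
From now on (\ref{cond}) fails, and $H$ denotes one of the polynomials $\gamma_x,\Delta$ that is not identically zero. If $w$ has closed form, then so have $j$ and $\Pi$, by (\ref{h1}) and (\ref{h3}).

\begin{lemma}\label{descent}
If a solution $w\ne0$, $j$, $\Pi$ of (\ref{h1})--(\ref{h3}) has closed form, then on a smaller bidisc it is algebraic over $\mathcal M$.
\end{lemma}

We use two classical facts about an algebraically closed field $E$ of characteristic zero.
\begin{itemize}
\item Ostrowski's theorem \cite{Ostrowski}. In a differential extension of $E$ with the same constants $K$, primitives of elements of $E$ that are linearly independent over $K$ modulo $E$ are algebraically independent over $E$.
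\item Unramified coverings \cite{SGA}. A finite extension of $E(y_1,\dots,y_n)$ that is unramified at every irreducible polynomial is trivial, by purity of the branch locus and simple connectedness of affine space. A finite extension of $E(y)$ unramified outside $0,\infty$ has the form $E(y^{1/n})$.
\end{itemize}

\begin{proof}
Choose the smaller bidisc and the chain so that the number of steps of type (e) is least. Work in an algebraic closure of the field of meromorphic functions on that bidisc. Both derivations extend uniquely to it. The kernel $K$ of $\partial_x$ is the algebraic closure of the meromorphic functions of $t$.

Let $E$ be the algebraic closure of $F_l$, so that $K[x]\subset E$, and let $F=EF_{l+1}$. By downward induction on $l$, it suffices to show that if $w,j$ are algebraic over $F$, then they lie in $E$. We may assume $F\ne E$, which disposes of type (a).

Call a discrete valuation ring $\mathcal O\supset E$ of $F$ \emph{transversal} if it is stable under $\partial_x$ and $\partial_t$, and $\pi_x$ is a unit for a uniformizer $\pi$. We first claim:
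\begin{quote}
$(*)$ If $\mathcal O$ is transversal, then $F(w,j)$ is unramified over $\mathcal O$, and $w,j,\Pi$ are integral over $\mathcal O$.
\end{quote}
Let $k$ be the residue field, and denote reduction by brackets. The Taylor map $v\mapsto\sum_n[\partial_x^nv]z^n/n!$ is a ring homomorphism $\mathcal O\to k[[z]]$. It sends $\pi$ to a uniformizer and is the identity on residue fields. It therefore identifies the completion of $\mathcal O$ with $k[[z]]$, with $\partial_x=\partial_z$ and $x=\xi+z$, where $\xi=[x]$.

The derivation $\partial_t$ is continuous and commutes with $\partial_z$, so it preserves $k=\ker\partial_z$. Since $\partial_tx=0$, it equals $\partial_\tau-\dot\xi\partial_z$. Every $F$-embedding of $F(w,j)$ into the algebraic closure of $k((z))$ respects the derivations, and so gives a Puiseux solution as in Lemma~\ref{local}. But $H$ is a nonzero element of $E$, hence a unit of $\mathcal O$, so $H(\xi)=[H]\neq0$. The solution therefore consists of ordinary power series. This proves $(*)$.

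\emph{Type (e).} Write $y_x=e_2y^2+e_1y+e_0$. If $e_2=0$, or if this equation has a solution in $E$, it reduces to a linear equation of first order. On a smaller bidisc the step could then be replaced by steps (a)--(c), contrary to our choice. Hence every place of $F=E(y)$ is transversal, as is seen from the uniformizers $y-e$ ($e\in E$) and $1/y$. By $(*)$, the coefficients of the minimal polynomials of $w$ and $j$ over $F$ have no poles. They lie in $E$, and so do $w,j$.

\emph{Type (d).} Here $F$ is the function field over $E$ of an elliptic curve defined over $\mathbb C$, with generic point $q=(\wp(h),\wp'(h))$. Each derivation is the sum of its action on coefficients and $h_x$, respectively $h_t$, times the invariant vector field. It therefore preserves all local rings.

If an $E$-point $q'$ were not transversal, it would satisfy the same differential equation in $x$ as $q$. The difference $q-q'$ in the group law would then be a $K$-point, giving $F=E$. So all places are transversal, and we conclude as before.

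\emph{Type (c).} Each place $y=e$ with $0\neq e\in E$ is transversal, since otherwise $y/e\in K$. By $(*)$, $w,j,\Pi$ are Laurent polynomials in some $y^{1/n}$ over $E$. Both derivations preserve each space $Ey^\alpha$. For $\alpha\ne0$, $\partial_x$ is injective on it, because its kernel lies in $K$.

If the highest exponent $d$ of $w$ were positive, (\ref{h1}) and (\ref{h2}) would bound the exponents of $j$ and $\Pi$ by $d$. Then (\ref{h3}) would give $3d\le2d$. In the same way the lowest exponent cannot be negative. Thus $w\in E$, and $j\in E$ by (\ref{h1}).

\emph{Type (b).} The functions $y,y_t,y_{tt},\dots$ all have their $x$-derivatives in $E$. Choose among them a maximal family $Y=(y_i)$ that is linearly independent over $K$ modulo $E$. By Ostrowski's theorem, $E[Y]$ is a polynomial ring with fraction field $F$. Each $\partial_ty_i$ is a $K$-linear combination of $Y$ plus an element of $E$. Hence neither derivation raises the degree in $Y$.

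Let $\pi\in E[Y]$ be irreducible, with one coefficient of top degree equal to $1$. If $\pi$ divided $\pi_x$, comparison of that coefficient would give $\pi_x=0$, so $\pi\in K$, which is absurd. Thus every $\pi$ defines a transversal ring. The minimal polynomials of $w,j$ involve only finitely many $y_i$, so $(*)$ and the fact on coverings give $w,j,\Pi\in E[Y]$.

Write $G^{[n]}$ for the homogeneous part of degree $n$ of $G\in E[Y]$. Call a polynomial \emph{tame} if its coefficients lie in $K[x]$. If $\deg G\le n$ and $G^{[n]}$ is tame, then so is $(G_t)^{[n]}$. Moreover:
\begin{quote}
$(**)$ If $\deg G=n\ge1$ and $\deg G_x<n$, then $G^{[n]}\in K[Y]$, and $(G_x)^{[n-1]}$ is not tame. In particular it is not zero.
\end{quote}
Indeed, $(G_x)^{[n]}$ is obtained by differentiating the coefficients of $G^{[n]}$, which gives the first assertion. Each coefficient of $(G_x)^{[n-1]}$ then has the form $(\sum c_iy_i+e)_x$, where $e\in E$ and $c_i\in K$ is the corresponding coefficient of $\partial G^{[n]}/\partial y_i$. For some monomial the $c_i$ are not all zero. If its coefficient lay in $K[x]$, integration would give $\sum c_iy_i\in E$, which is impossible.

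Let $d=\deg w$. By $(**)$, (\ref{h1}) and (\ref{h2}), we have $\deg j\le d+1$ and $\deg\Pi\le d+2$. Then (\ref{h3}) gives $3d\le2d+2$, so $d\le2$.

Suppose that $\deg j=d+1$. By $(**)$, both $j^{[d+1]}$ and $\Pi^{[d+2]}$ lie in $K[Y]$. The part of (\ref{h3}) of degree $2d+2$ is
\[
2\delta_{d,2}\,(w^{[d]})^3=w^{[d]}\,\Pi^{[d+2]}-(j^{[d+1]})^2 ,
\]
where $\delta_{d,2}$ is the Kronecker symbol. So $w^{[d]}$ is algebraic over $K(Y)$. It is then killed by the derivation that acts as $\partial_x$ on $E$ and as zero on $Y$, that is, $w^{[d]}\in K[Y]$. By (\ref{h1}), $(j_x)^{[d]}$ is tame, contradicting $(**)$.

Hence $\deg j\le d$ and $\deg\Pi\le d+1$, and now (\ref{h3}) gives $d\le1$. If $d=1$, then $\Pi^{[2]}=2(w^{[1]})^2\neq0$. By $(**)$ this lies in $K[Y]$, and therefore so does $w^{[1]}$. Equation~(\ref{h1}) makes $j^{[1]}$ tame, and (\ref{h2}) makes $(\Pi_x)^{[1]}$ tame, again contradicting $(**)$. So $d=0$ and $w,j\in E$.
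\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma~\ref{descent}, $w,j,\Pi$ are polynomials over $\mathcal M$ in one function algebraic over $\mathcal M$. They continue analytically, with finitely many branches, outside an analytic curve $\Sigma\subset\mathbb C\times D$ formed by the poles of the coefficients and the zeros of a discriminant. Shrink $D$ so that $\Sigma$ contains no line $t=\mathrm{const}$ and the roots of $H$ stay bounded.

Outside a discrete set $\Sigma_0$, the curve $\Sigma$ is locally a graph $x=\xi(t)$. There every branch is a convergent Puiseux series in $x-\xi(t)$ with holomorphic coefficients. By Lemma~\ref{local}, every branch of $H^2w$, $H^2j$ and $H^2\Pi$ is holomorphic across the graph. The set $(\mathbb C\times D)\setminus\Sigma_0$ is simply connected, so these functions are single-valued. By Hartogs' theorem they are holomorphic on $\mathbb C\times D$.

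Lemma~\ref{growth} and Liouville's theorem now give $\partial_x^n(H^2w)=\partial_x^n(H^2j)=0$ for some $n$. By analyticity, these identities hold on the whole real domain. Outside a discrete set of times, the distinct roots of $H$ are locally analytic in $t$ and do not meet. Lemma~\ref{local} shows that the principal part of $w$ at each of them is either zero or $(x-\xi)^{-2}$, the latter only at a common root of $\gamma_x$ and $\Delta$. Since $|u|^2=-2(f/g)w$, part 1 follows.

In part 2, $H=\Delta$ does not depend on $x$. So $w$ and $j$, and by (\ref{h2}) also $\Pi$, are polynomials in $x$. If $w$ has degree $d$, then (\ref{h1}) and (\ref{h2}) give $\deg j\le d+1$ and $\deg\Pi\le d+2$, and (\ref{h3}) gives $d\le2$. Take a time interval on which the degree of $w$ and the multiplicities of its zeros are constant, and use
\[
\frac{\psi_x}{\psi}=\frac{w_x+ij}{2w}.
\]
The polynomial part of the right side is $i(2ax+b)$ with $a,b$ real. At a zero of $w$, (\ref{h3}) gives $j=\pm iw_x$. A simple zero is therefore nonreal, and the residues at it and at its conjugate are $1$ and $0$ in some order. At a double zero we have $j=0$ and $j_x=-w_t=0$, so the pole is simple with residue $1$. In every case $u$ has the form (\ref{family}) on this interval.

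Return to the original time, and put $\theta=ax^2+bx$. Substituting (\ref{family}) into Eq.~(\ref{non}) gives
\[
i(A_tx+B_t)+2ifA\theta_x+(Ax+B)\big[g|Ax+B|^2+U-\theta_t-f\theta_x^2+i(2fa+\Gamma)\big]=0 .
\]
Comparing degrees, the square bracket must be independent of $x$. This yields the equations for $a,b$ in (\ref{ode}), and the remaining terms yield those for $A,B$. The same calculation proves the converse.

By analyticity, (\ref{family}) holds as long as the solution of (\ref{ode}) exists. This solution cannot blow up at a time $t_1\in I$. Indeed, $u(\cdot,t_1)\not\equiv0$, since otherwise Eq.~(\ref{non}) would make all derivatives of $u$ vanish there. The identities $|Ax+B|=|u|$ and $2ax+b=\mathrm{Im}[u_x/u-A/(Ax+B)]$, used at two points where $u(\cdot,t_1)\ne0$, keep $A,B,a,b$ bounded.
\end{proof}

We add four comments on the scope of the result.

i) The contrast with the integrable case is complete. Domrin \cite{Domrin} proved that every local holomorphic solution of the standard NLS equation extends meromorphically in $x$. So under (\ref{cond}) all analytic solutions are meromorphic in $x$. For a harmonic trap, an arbitrarily small violation of (\ref{cond}) leaves only the family (\ref{family}), which has six real parameters.

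ii) Lemma~\ref{growth}, and the argument leading from polynomial $w,j,\Pi$ to (\ref{family}), do not use the failure of (\ref{cond}). Hence even for Eq.~(\ref{std}), a solution whose density is holomorphic on $\mathbb C\times D$ has the form (\ref{family}).

iii) The poles in (\ref{density}) do occur. For $f=1$, $g=-2$, $U=x^4$ and $\Gamma=0$, the function $u=x^{-1}e^{ix^3/3}$ is a solution on $x>0$. Its pole lies at the root of $\Delta=12x^2$.

iv) The restriction to polynomial potentials is essential. Any positive function $u(x)$ solves Eq.~(\ref{non}) with $\Gamma=0$ and $U=-fu_{xx}/u-gu^2$. Taking $u=(1+x^2)^{-1}$ gives a localized solution already for a rational $U$. Space-dependent $f$ and $g$, for which localized solutions can also be engineered \cite{BB}, are not treated here.

Several earlier techniques are related to ours. Symmetry reductions and truncated expansions produce particular solutions of nonintegrable NLS equations \cite{GW,OG2}, but cannot show that a list is complete. Solutions of the type (\ref{family}) are known for cubic Schr\"odinger equations \cite{PZ}; the new statement is that there are no others. The two residue conditions in Lemma~\ref{local} are the known resonance conditions \cite{Clarkson,OG}.

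The idea of combining Laurent series with a growth estimate based on a single dominant term is taken from Eremenko \cite{Eremenko}, who used it to classify the meromorphic travelling waves of the Kuramoto--Sivashinsky equation. His result concerns an ordinary differential equation and leaves multivalued explicit solutions open. Lemma~\ref{growth} applies to the partial differential equation itself, and Lemma~\ref{descent} deals with multivalued expressions. Descent through a chain of fields by valuations is a standard method of differential algebra \cite{Rosenlicht,Nishioka}.

\section{Applications}

We now take $I_x=\mathbb R$ and consider first bright and then dark solutions.

\begin{corollary}
If Eq.~(\ref{non}) has one nonzero closed-form solution with $\int|u|^2dx<\infty$ for $t\in I$, then (\ref{cond}) holds. In particular, $U$ is at most quadratic, $\Gamma$ is uniform, and every solution comes from Eq.~(\ref{std}) through (\ref{trans}). For $fg>0$, such a solution exists if and only if (\ref{cond}) holds.
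\end{corollary}

\begin{proof}
If (\ref{cond}) fails, then (\ref{density}) holds. The $\xi_l$ are nonreal because $u$ is regular on $\mathbb R$, and a finite norm forces $p=0$. Each term $(x-\xi_l)^{-2}$ has zero integral over $\mathbb R$, so $u=0$. For the converse, insert $Q=e^{iT}\mathrm{sech}\,X$ into (\ref{trans}).
\end{proof}

\begin{corollary}
Let $\Gamma=\Gamma(t)$, let $U$ have any degree, and suppose that (\ref{cond}) fails. Then every closed-form solution that is bounded in $x$ for each $t$ has a density independent of $x$.
\end{corollary}

\begin{proof}
Let $u\not\equiv0$. The polynomial $p$ in (\ref{density}) is independent of $x$, and it is nonzero by the previous proof. For generic $t$, the functions $w,j,\Pi$ are rational in $x$, and $w$ has a nonzero limit at infinity. Equation~(\ref{h1}) gives $j=O(x)$, Eq.~(\ref{h3}) gives $\Pi=O(x^2)$, and then (\ref{h2}) gives $P_x=O(x)$. So part 2 of the Theorem applies, and boundedness gives $A=0$.
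\end{proof}

The second corollary excludes closed-form dark solitons, breathers, rogue waves and periodic waves at once.

As examples, take the modulations $g=1$, $e^{\pm t}$ and $\cos t$ of Ref.~\cite{ZHL}, on an interval where $g\ne0$. There the dispersion was adjusted to each of them. We keep it fixed at $f=1$, as is natural for a condensate, and take $\Gamma=0$ and a static trap $U=Vx^2$. Then
\[
\Delta=2V-\frac g2\,\frac{d^2}{dt^2}\Big(\frac1g\Big).
\]
For $g=1$, a closed-form bright soliton exists only if $V=0$. So no localized solution of the Gross--Pitaevskii equation in a harmonic trap, stationary or not, has closed form. For $g=e^{\pm t}$, one exists exactly when $V=1/4$, which is the expulsive trap of Ref.~\cite{Liang}. For $g=\cos t$ we have $\Delta=2V+\frac12-\sec^2t$, so no static harmonic trap admits one. Reversing the sign of $g$ gives the same three statements for dark solitons, with the seed $Q=e^{-2iT}\tanh X$.

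For a fiber with constant $f$ and $g$, constant loss $\Gamma\neq0$ and $U=0$, we have $\Delta=-2\Gamma^2/f^2\ne0$. The damped NLS equation therefore has no closed-form solutions other than (\ref{family}). Finally, in a quartic or double-well polynomial trap, or with a nonuniform polynomial gain, no choice of $f(t)$ and $g(t)$ produces a localized closed-form solution.

\section{Conclusion}

We have found all closed-form solutions of the nonautonomous NLS equation with a harmonic trap and uniform loss, for arbitrary analytic managements. Apart from one elementary family, they exist only under the Painlev\'e condition, and the transformation to the standard NLS equation then gives all of them. For every complex polynomial potential, the same transformation gives all localized closed-form solutions. The condition that was known to be sufficient for exact soliton management is thus also necessary.

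\end{document}
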